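\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frl{\mathfrak{l}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frp{\mathfrak{p}}
\newcommand\fru{\mathfrak{u}}
\newcommand\frK{\mathfrak{K}}
\newcommand\frL{\mathfrak{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\gq{/\!/}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\DeclareMathOperator{\rmH}{H}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
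\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[A strong Macdonald theorem for the Koornwinder weight]{Evaluation modules and a strong Macdonald theorem for the Koornwinder weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{strong Macdonald theorem} is a computation of the cohomology of a Lie (super)algebra of currents whose Euler characteristic is one of Macdonald's constant term identities. Such theorems are known for loop algebras and twisted loop algebras. Slofstra asked for a Lie algebra analogue of the five-parameter identity attached to the Koornwinder polynomials.

We give one, in every rank and with all five parameters free. Let $V$ be the standard module of $\g=\mathfrak{sp}_{2n}$, and adjoin to $\g[z]$ the odd abelian ideal $(\Lambda^2V\oplus V^{\oplus4})[z]$. We show that the relative cohomology of this superalgebra is the coordinate ring of the arc space of an explicit complete intersection, and we prove the corresponding theorem for the Iwahori subalgebra. The symmetric and nonsymmetric Koornwinder constant term identities follow. The main step is a vanishing theorem, obtained by applying the locality of extensions between evaluation modules to families in which the evaluation points collide.
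\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a reductive Lie algebra. Hanlon \cite{Ha} conjectured a formula for the cohomology of $\g[z]/z^N$ that implies Macdonald's constant term identity. Feigin \cite{Fe} observed that the $(q,t)$-version of the identity corresponds in the same way to the Lie superalgebra $\g[z]\ltimes\Pi\g[z]$, where $\Pi$ marks an odd abelian ideal. Both cohomology rings were determined by Fishel, Grojnowski and Teleman \cite{FGT}. A variant for Iwahori subalgebras was proved in \cite{FT}. Slofstra \cite{Sl} extended the theory to parahoric subalgebras of twisted loop algebras, obtaining the constant term identities of the associated affine root systems.

These results do not reach the non-reduced affine root system of type $(C_n^\vee,C_n)$. Its orthogonal polynomials are those of Koornwinder \cite{Ko}, and its weight function
\[
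 \Delta=\prod_{i=1}^n\frac{(x_i^{\pm2};q)}{\prod_{r=1}^4(a_rx_i^{\pm1};q)}
 \prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)}{(tx_i^{\pm1}x_j^{\pm1};q)}
\]
depends on five parameters besides $q$. The constant term of $\Delta$ was evaluated by Gustafson \cite{Gu}. Finding a Lie algebra analogue of that evaluation is posed as an open question in \cite[\S1]{Sl}. As far as we know, it has remained open.

In this paper we answer the question. Let $G=\Sp(V)$ with $\dim V=2n$, let $\g$ be its Lie algebra, and put
\[
 W=\Lambda^2V\oplus V^{\oplus4},\qquad \frL=\g[z]\ltimes\Pi W[z].
\]
We prove that the cohomology of $\frL$ relative to $\g$ is the coordinate ring of the arc space of $W\gq G$ (Theorem~\ref{theo:main}). It is a complete intersection with $7n$ families of generators and $n$ families of relations, all explicit (Theorem~\ref{theo:presentation}). These families correspond one by one to the factors in Gustafson's formula. We also determine the cohomology of an Iwahori subalgebra of $\frL$ (Theorem~\ref{theo:iwahori}), which accounts for the nonsymmetric weight function. The constant term identities are not used in the proofs, and we deduce them at the end.

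The theorems of \cite{FGT,Sl} rest on the computation of a Laplacian. We start instead from an idea of Neher and Savage \cite{NS}. They compute extensions between evaluation modules of a map algebra in two steps: they separate the points of the support \cite[Prop.~3.6, Th.~3.7]{NS}, and at a single point they apply the Hochschild--Serre spectral sequence to the kernel of evaluation \cite[Th.~3.9]{NS}. We use the same two steps, but let the points move. The module $V[z]^{\ot N}$ is a family of evaluation modules over $\C^N$. At a point with $r$ distinct coordinates, the two steps show that the homology of the fibre stops in degree $N-r$. This is exactly the codimension of the set of such points, and it forces the higher homology of the whole family to vanish (Theorem~\ref{theo:family}). We then produce the summand $\Lambda^2V$ from the invariants of a second symplectic group.

Several ingredients come from elsewhere. The use of a second group is a cohomological form of the double integral in Gustafson's proof. The homology of evaluation modules of $\g[z]$ goes back to \cite{FM,Te}. Arguments combining factorization with depth appear in recent work of Khan \cite{Kh} on the algebras $\g[z,w]/(f)$. We rely on a theorem of Linshaw and Song \cite{LS} about invariants of arc spaces, and, for the Iwahori case, on a theorem of Kato \cite{Ka}. Reading $\Delta$ as a character built from $\Sp_{2n}$ and $W$ is familiar in supersymmetric gauge theory, see \cite{OS}. Cohomology of the kind studied here is proposed in \cite{CDG} as a description of boundary operators in such theories.

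The paper is arranged as follows. Section~\ref{sec:arcs} introduces the complexes and collects some facts on arc spaces. Section~\ref{sec:eval} treats evaluation modules, and Section~\ref{sec:family} treats families of them. The cohomology of $\frL$ is computed in Section~\ref{sec:koornwinder}, and that of its Iwahori subalgebra in Section~\ref{sec:iwahori}. Section~\ref{sec:applications} derives the constant term identities. An appendix contains the estimate on weights needed in Section~\ref{sec:family}.

\subsection*{Notation}
The ground field is $\C$. Throughout, $(V,\omega)$ is a symplectic space of dimension $2n$, $G=\Sp(V)$, and $\g$ is its Lie algebra. We fix a Borel subgroup $B$ and a Cartan subalgebra $\frh$ of its Lie algebra. The weight lattice is $\Z^n$, with basis $\eps_1,\dots,\eps_n$. The positive roots are $2\eps_i$ and $\eps_i\pm\eps_j$ for $i<j$, so $\rho=(n,\dots,1)$ and the highest root is $\theta=2\eps_1$. For a dominant weight $\la$, we let $V(\la)$ be the simple module of highest weight $\la$, and we put $|\la|=\sum_i\la_i$.

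We write $U[z]=U\ot\C[z]$, and ${}^\vee$ denotes the graded dual. We set $(y;q)=\prod_{k\ge0}(1-yq^k)$. Several arguments, or a sign $\pm$, indicate a product of such symbols. The constant term in $x_1,\dots,x_n$ of a formal power series in $q,t,a_1,\dots,a_4$ is denoted by $\CT$.

\section{Current algebras and arc spaces}\label{sec:arcs}

Let $\frK=z\g[z]$ be the kernel of evaluation at $0$, so that $\g[z]=\g\ltimes\frK$. Every $\g[z]$-module $M$ below is a sum of finite-dimensional $\g$-modules. Its relative homology
\[
 \rmH_i(M):=\rmH_i(\g[z],\g;M)=\rmH_i(\frK;M)_\g
\]
is computed by the complex $(\Lambda^\bullet\frK\ot M)_\g$.

For an affine scheme $Z$ of finite type, let $\cO(Z)$ be the coordinate ring of its arc space. A function $f\in\C[Z]$ gives functions $f_k\in\cO(Z)$, $k\ge0$, defined by $f(\gamma(z))=\sum_kf_k(\gamma)z^k$. We say that $f_k$ has \emph{$z$-degree} $k$. If $Z'\subseteq Z$ is defined by $f=0$, then $\cO(Z')=\cO(Z)/(f_\bullet)$, where $(f_\bullet)=(f_0,f_1,\dots)$. For a finite-dimensional $G$-module $U$ we have $\cO(U)=S(U[z]^\vee)$, and there is a natural homomorphism
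\begin{equation}\label{eq:iota}
 \iota:\cO(U\gq G)\to\cO(U)^{\g[z]}.
\end{equation}

\begin{defin}[Cohomology of a coefficient algebra]
A \emph{coefficient algebra} is a quotient $R$ of some $\cO(U)$ by a $\g[z]$-stable ideal that is homogeneous for both the polynomial degree and the $z$-degree. We write $\rmH^i(R)=\rmH^i(\g[z],\g;R)$ for the cohomology of $(\Lambda^\bullet\frK^\vee\ot R)^\g$.
\end{defin}

Here $\frK^\vee$ has polynomial degree $0$ and positive $z$-degrees. The differential preserves both degrees, and we call their sum the \emph{total degree}. The complex is finite-dimensional in each total degree, and $\rmH^0(R)=R^{\g[z]}$. The complex for $R=\cO(U)$ is the graded dual of the one computing $\rmH_\bullet(S(U[z]))$. It is also the (restricted) cochain complex of the superalgebra $\g[z]\ltimes\Pi U[z]$ relative to $\g$. The choice $U=\g$ gives the complex of \cite{FGT}.

\begin{example}[The Koornwinder superalgebra]\label{eg:K}
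Let $U=W=\Lambda^2V\oplus V^{\oplus4}$. Identify $\Lambda^2V$ with the space of operators $A$ on $V$ satisfying $\omega(Av,v')=\omega(v,Av')$, and write a point of $W$ as $(A,v_1,\dots,v_4)$. We give the coordinate functions of $A$ the weight $t$ and those of $v_r$ the weight $a_r$. The weight of $f_k$ is $q^k$ times that of $f$. Hilbert series are taken with respect to these weights, and we abbreviate $a=a_1a_2a_3a_4$.

The Pfaffian characteristic polynomial $\chi(u)=u^n+c_1u^{n-1}+\dots+c_n$ of $A$ is defined by $\chi(u)^2=\det(u-A)$. A generic $A$ has $n$ distinct eigenvalues with two-dimensional eigenspaces, so $\chi(A)=0$ for every $A$. Hence
\[
 \Gamma_{rs}(u):=\chi(u)\,\omega\big(v_r,(u-A)^{-1}v_s\big)=\sum_{j=1}^nb_{rs,j}\,u^{n-j}
\]
is a polynomial in $u$, and $\Gamma(u)$ is an alternating $4\times4$ matrix. The invariants $c_j$ and $b_{rs,j}$ have weights $t^j$ and $a_ra_st^{j-1}$.

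Regarding $c_j$ and $b_{rs,j}$, $r<s$, as indeterminates, define polynomials $y_j$ in them by
\begin{equation}\label{eq:relations}
 \Gamma_{12}\Gamma_{34}-\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}\equiv\sum_{j=1}^ny_j\,u^{n-j}\pmod{\chi(u)}.
\end{equation}
Then $y_j$ has weight $at^{n+j-2}$.
\end{example}

We will need the following description of invariants.

\begin{prop}[\cite{LS}]\label{prop:LS}
For every $m\ge1$, the map \eqref{eq:iota} is an isomorphism for $U=V^{\oplus m}$.
\end{prop}

We use this only for $m=2n+2$. In that case classical invariant theory \cite{We} identifies $V^{\oplus m}\gq G$, by means of the Gram matrix, with the hypersurface $\Pf=0$ in $\Lambda^2\C^m$.

\begin{lem}\label{lem:pf}
For $d\ge1$, the sequence $\Pf_0,\Pf_1,\dots$ is regular in $\cO(\Lambda^2\C^{2d})$.
\end{lem}

\begin{proof}
The forms $\Pf_0,\dots,\Pf_k$ involve only the variables of $z$-degree at most $k$. On the linear subspace of matrices with $2\times2$ diagonal blocks, they become the first $k+1$ coefficients of a product of $d$ power series. These coefficients vanish when the orders of the factors add up to at least $k+1$, which is a condition of codimension $k+1$. So the cone $\Pf_0=\dots=\Pf_k=0$ also has codimension $k+1$.
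\end{proof}

\begin{lem}[Dividing by invariants]\label{lem:koszul}
Let $R$ be a coefficient algebra. Let $\varphi=(\varphi_1,\varphi_2,\dots)$ be a regular sequence in $R$ of bihomogeneous invariants of positive total degree, with finitely many in each total degree. Then $\rmH^{>0}(R)=0$ if and only if $\rmH^{>0}(R/(\varphi))=0$. When this holds, $\rmH^0(R)$ is a free graded module over the polynomial ring $D$ on the symbols $\varphi_i$, and
\[
 \rmH^0(R/(\varphi))=\rmH^0(R)/(\varphi).
\]
\end{lem}

\begin{proof}
The Koszul complex resolves $R/(\varphi)$ by the modules $\Lambda^p\ot R$, where $\Lambda^p$ is a trivial module spanned by $p$-fold products of symbols. We obtain a spectral sequence
\[
 E_1^{-p,i}=\Lambda^p\ot\rmH^i(R)\Longrightarrow\rmH^{i-p}(R/(\varphi)),
\]
finite in each total degree. If $\rmH^{>0}(R)=0$, it gives $\rmH^{>0}(R/(\varphi))=0$ and
\[
 \rmH^{-p}(R/(\varphi))=\Tor_p^D(\rmH^0(R),\C),\qquad p\ge0.
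\]
The left side is zero for $p>0$, and the last two assertions follow.

Now suppose that $\rmH^i(R)\ne0$ for some $i>0$, and consider the smallest total degree in which this happens. In that degree $E_1^{-p,j}=0$ whenever $p,j>0$. Every differential into $E^{0,i}$ starts at such a term, and none leaves $E^{0,i}$. Therefore $\rmH^i(R/(\varphi))\neq0$.
\end{proof}

\section{Evaluation modules with disjoint support}\label{sec:eval}

For a $\g$-module $U$ and $\zeta\in\C$, let $U_\zeta$ be the $\g[z]$-module obtained by evaluation at $\zeta$. In this section we compute the homology of tensor products of such modules. The result is known \cite{FM,Te}. We include a short argument modelled on Demazure's proof of Bott's theorem \cite{De}.

Let $\frb\subseteq\g[z]$ be the Iwahori subalgebra, consisting of the currents whose value at $0$ lies in the Lie algebra of $B$. Write $\frb=\frh\oplus\frn$, where $\frn$ is the sum of the positive affine root spaces. Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $\g$, and put $\alpha_0=-\theta$. The Chevalley generators $e_j,f_j$, $0\le j\le n$, lie in $\g[z,z^{-1}]$, with $e_0\in\g_{-\theta}\ot z$ and $f_0\in\g_\theta\ot z^{-1}$. For $\mu\in\Z^n$, set
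\[
 s_j\cdot\mu=\mu-(\langle\mu,\alpha_j^\vee\rangle+1)\alpha_j.
\]

\begin{lem}\label{lem:reflect}
Let $M$ be a finite-dimensional $\g[z,z^{-1}]$-module, and put $T_i(\mu)=\rmH_i(\frb,\frh;\C_\mu\ot M)$ for $\mu\in\Z^n$.
\begin{enumerate}
\item\label{item:dominant} If $\la$ is dominant, then $T_i(\la)\cong\rmH_i(V(\la)_0\ot M)$.
\item\label{item:reflect} Let $0\le j\le n$. If $\langle\mu,\alpha_j^\vee\rangle=-1$, then $T_i(\mu)=0$ for all $i$. If $\langle\mu,\alpha_j^\vee\rangle\ge0$, then $T_i(s_j\cdot\mu)\cong T_{i-1}(\mu)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\frl\ltimes\fru\supseteq\frb$ be a parahoric subalgebra with Levi factor $\frl\supseteq\frh$. We take $(\frl,\fru)=(\g,\frK)$ for \eqref{item:dominant}, and $\frl=\frh+\C e_j+\C f_j$ for \eqref{item:reflect}. The chain complex $\Lambda^\bullet\fru\ot M$ consists of semisimple $\frl$-modules, so it is the direct sum of its homology and a contractible complex. The Hochschild--Serre spectral sequence for the ideal $\fru$ of $\frb$ therefore degenerates, and
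\[
 T_i(\mu)\cong\bigoplus_p\rmH_p\big(\frl\cap\frn;\rmH_{i-p}(\fru;M)\big)_{-\mu},
\]
where the subscript denotes a weight space.

Let $L$ be the simple $\frl$-module of lowest weight $-\nu$. By Kostant's theorem \cite{Kos}, the weights of $\rmH_p(\frl\cap\frn;L)$ are the $-w\cdot\nu$, each with multiplicity one, where $w$ runs over the elements of length $p$ in the Weyl group of $\frl$. For $\frl=\g$, this shows that $T_i(\la)$ is the multiplicity space of $V(\la)^*$ in $\rmH_i(\frK;M)$. This is \eqref{item:dominant}, since $\frK$ acts trivially on $V(\la)_0$.

In case \eqref{item:reflect}, the weight $-\mu$ never occurs if $\langle\mu,\alpha_j^\vee\rangle=-1$. If $\langle\mu,\alpha_j^\vee\rangle\ge0$, both $T_{i-1}(\mu)$ and $T_i(s_j\cdot\mu)$ are the multiplicity space in $\rmH_{i-1}(\fru;M)$ of the simple module of lowest weight $-\mu$.
\end{proof}

\begin{defin}[Walls and length]\label{def:walls}
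The \emph{walls} in $\mathbb{R}^n$ are the hyperplanes on which $\xi_i\in(n+1)\Z$ or $\xi_i\pm\xi_j\in(2n+2)\Z$, $i<j$. A dominant weight $\la$ is \emph{regular} if $\la+\rho$ lies on no wall. In that case $\ell(\la)$ denotes the number of walls separating $\la+\rho$ from $\rho$.
\end{defin}

The reflections in the walls generate the affine Weyl group, which preserves $\Z^n$. The fundamental alcove is $n+1>\xi_1>\dots>\xi_n>0$, and its only integral point is $\rho$. In terms of $\xi=\mu+\rho$, the maps $\mu\mapsto s_j\cdot\mu$ are the reflections in the faces of this alcove.

\begin{prop}[Evaluation modules at distinct points]\label{prop:disjoint}
Let $\zeta_1,\dots,\zeta_r\in\C$ be distinct, and let $\la^1,\dots,\la^r$ be dominant weights. Then
\[
 \rmH_i\Big(\bigotimes_{j=1}^rV(\la^j)_{\zeta_j}\Big)\cong
 \begin{cases}
 \C&\text{if all $\la^j$ are regular and }i=\sum_j\ell(\la^j),\\
 0&\text{otherwise.}
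 \end{cases}
\]
\end{prop}

\begin{proof}
For $r=0$ this says that $\rmH_i(\frK)$ contains no trivial $\g$-module when $i>0$, which is part of the theorem of Garland and Lepowsky \cite{GL}. Let $r>0$. After a translation of $z$ we may assume that $\zeta_1=0$. Since the other points are nonzero, $M=\bigotimes_{j>1}V(\la^j)_{\zeta_j}$ is a $\g[z,z^{-1}]$-module. By Lemma~\ref{lem:reflect}\eqref{item:dominant}, the group in question is $T_i(\la^1)$.

Move $\la^1+\rho$ into the closure of the fundamental alcove by successive reflections, each in a face that strictly separates the current point from the alcove. By Lemma~\ref{lem:reflect}\eqref{item:reflect}, each step lowers the homological degree by one. If $\la^1$ is not regular, the final point lies on a face and the homology is zero. Otherwise we reach $\rho$ after $\ell(\la^1)$ steps, so that
\[
 T_i(\la^1)\cong T_{i-\ell(\la^1)}(0)\cong\rmH_{i-\ell(\la^1)}(M).
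\]
The result follows by induction on $r$.
\end{proof}

\section{Families of evaluation modules}\label{sec:family}

Put $P=\C[z_1,\dots,z_N]$. Then $V[z]^{\ot N}=V^{\ot N}\ot P$, and $\g[z]$ acts $P$-linearly. The fibre of this module at $\zeta\in\C^N$ is $V_{\zeta_1}\ot\dots\ot V_{\zeta_N}$.

\begin{lem}\label{lem:fibre}
If $\zeta\in\C^N$ has exactly $r$ distinct coordinates, then
\[
 \rmH_i(V_{\zeta_1}\ot\dots\ot V_{\zeta_N})=0\qquad\text{for }i>N-r.
\]
\end{lem}

\begin{proof}
Let $N_1,\dots,N_r$ be the multiplicities of the coordinates. The module is a direct sum of modules as in Proposition~\ref{prop:disjoint}, with $V(\la^j)\subseteq V^{\ot N_j}$ and hence $|\la^j|\le N_j$. By Lemma~\ref{lem:length}, a regular such weight has $\ell(\la^j)\le N_j-1$. Thus $\sum_j\ell(\la^j)\le N-r$.
\end{proof}

We recall the acyclicity lemma of Peskine and Szpiro \cite[Lemme~1.8]{PS} in the form we need. Suppose that $0\to F_s\to\dots\to F_0$ is a complex of finitely generated free modules over a Noetherian local ring of depth at least $s$. If its homology in positive degrees has finite length, then that homology is zero.

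\begin{theo}[Vanishing in families]\label{theo:family}
We have $\rmH_i(V[z]^{\ot N})=0$ for all $N\ge0$ and $i>0$.
\end{theo}

\begin{proof}
The complex $C=(\Lambda^\bullet\frK\ot V^{\ot N})_\g\ot P$ consists of graded free $P$-modules. Its generators have nonnegative $z$-degree, and there are finitely many in each $z$-degree. It is therefore homotopy equivalent over $P$ to a minimal complex $F$, in which the rank of $F_i$ is the dimension of the $i$-th homology of the fibre of $C$ at $0$. By Proposition~\ref{prop:disjoint}, $F$ has finite total rank.

Suppose that $\bigoplus_{i>0}\rmH_i(F)\ne0$, and let $\frp$ be a minimal prime of its support. Let $r$ be the number of distinct images of $z_1,\dots,z_N$ in $P/\frp$. Then $\frp$ contains $N-r$ independent linear forms, so $P_\frp$ has depth at least $N-r$.

A general closed point $\zeta$ of the variety of $\frp$ has exactly $r$ distinct coordinates. By Lemma~\ref{lem:fibre}, the localization of $F$ at $\zeta$ is homotopy equivalent to a finite free complex in degrees $0,\dots,N-r$. The same is then true of $F_\frp$. By the choice of $\frp$, the homology of $F_\frp$ in positive degrees is nonzero and of finite length. This contradicts the acyclicity lemma.
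\end{proof}

\begin{cor}[Copies of the standard module]\label{cor:typeI}
For every $m$ we have $\rmH^{>0}(\cO(V^{\oplus m}))=0$. Moreover,
\[
 \rmH^0(\cO(V^{\oplus(2n+2)}))=\cO(\Lambda^2\C^{2n+2})/(\Pf_\bullet).
\]
\end{cor}

\begin{proof}
The module $S^N(V^{\oplus m}[z])$ is a graded direct summand of a finite sum of copies of $V[z]^{\ot N}$. Apply Theorem~\ref{theo:family} and take graded duals. The second statement is Proposition~\ref{prop:LS}.
\end{proof}

The corollary holds trivially for $n=0$, a case that we allow in the next section.

\begin{rem}
The bound in Lemma~\ref{lem:fibre} is essential. If $V$ is replaced by the adjoint module, it fails already for $N=1$, because $\ell(\theta)=1$. Correspondingly, $\cO(\g)$ does have higher cohomology \cite{FGT}.
\end{rem}

\section{Cohomology of the Koornwinder superalgebra}\label{sec:koornwinder}

In this section the rank varies, so we write $V_n$, $G_n$, $\g_n$, $W_n$, and $\rmH^i_n$ for cohomology with respect to $(\g_n[z],\g_n)$. We put $Z_n=W_n\gq G_n$.

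Let $n\ge1$. Two Pfaffians will occur. The first is the Pfaffian of the component in $\Lambda^2V_n$. It is a $G_n$-invariant function on $W_n$, which we denote by $\varphi$. The second is the Pfaffian on
\[
 W':=\Lambda^2(V_{n-1}\oplus\C^4)=W_{n-1}\oplus\Lambda^2\C^4.
\]
It is $G_{n-1}$-invariant, and we denote it by $\psi$. By Lemma~\ref{lem:pf}, the sequences $\varphi_\bullet$ and $\psi_\bullet$ are regular in $\cO(W_n)$ and $\cO(W')$ respectively.

\begin{prop}[Lowering the rank]\label{prop:exchange}
For all $i$ there is an isomorphism
\[
 \rmH^i_n\big(\cO(W_n)/(\varphi_\bullet)\big)\cong\rmH^i_{n-1}\big(\cO(W')/(\psi_\bullet)\big).
\]
For $i=0$, both sides are the invariants of $\g_n[z]\oplus\g_{n-1}[z]$ in $\cO(Y)$, where $Y=V_n\ot(V_{n-1}\oplus\C^4)$.
\end{prop}

\begin{proof}
Consider the double complex of relative cochains of $\g_n[z]\oplus\g_{n-1}[z]$ with values in $\cO(Y)$.

As a $G_n$-module, $Y$ is the sum of $2n+2$ copies of $V_n$. By Corollary~\ref{cor:typeI}, $\rmH^\bullet_n(\cO(Y))$ is concentrated in degree $0$, where it equals $\cO(W')/(\psi_\bullet)$.

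As a $G_{n-1}$-module, $Y$ is the sum of $2(n-1)+2$ copies of $V_{n-1}$, indexed by a basis of $V_n$, and the trivial module $V_n^{\oplus4}$. By the same corollary, $\rmH^\bullet_{n-1}(\cO(Y))$ is concentrated in degree $0$, where it equals $\cO(W_n)/(\varphi_\bullet)$.

Both identifications are given by Gram matrices, so they are equivariant for the remaining current algebra. The two spectral sequences of the double complex thus degenerate, and they compute the two sides of the asserted isomorphism.
\end{proof}

\begin{theo}[Strong Macdonald theorem, symmetric form]\label{theo:main}
For every $n\ge0$ we have $\rmH^{>0}_n(\cO(W_n))=0$, and the natural map
\[
 \iota_n:\cO(Z_n)\to\rmH^0_n(\cO(W_n))
\]
is an isomorphism. Thus $\rmH^\bullet(\frL,\g)\cong\cO(W\gq G)$. The Hilbert series of this algebra is
\begin{equation}\label{eq:hn}
 h_n(t;a_1,\dots,a_4)=\prod_{j=1}^n\frac{(at^{n+j-2};q)}{(t^j;q)\prod_{r<s}(a_ra_st^{j-1};q)}.
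\end{equation}
\end{theo}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Since $\cO(W')=\cO(W_{n-1})\ot\cO(\Lambda^2\C^4)$, the inductive hypothesis shows that $\rmH^\bullet_{n-1}(\cO(W'))$ is $\cO(Z_{n-1}\times\Lambda^2\C^4)$, placed in degree $0$. By Lemma~\ref{lem:koszul}, the right side of Proposition~\ref{prop:exchange} vanishes for $i>0$, and for $i=0$ it equals
\begin{equation}\label{eq:middle}
 \cO(Z_{n-1}\times\Lambda^2\C^4)/(\psi_\bullet).
\end{equation}
The left side therefore also vanishes for $i>0$.

Now apply Lemma~\ref{lem:koszul} in the other direction, to the sequence $\varphi_\bullet$. We find that $\rmH^{>0}_n(\cO(W_n))=0$. We also find that $H:=\rmH^0_n(\cO(W_n))$ is free over $D=\C[\varphi_0,\varphi_1,\dots]$, and that $H/(\varphi_\bullet)$ is the algebra \eqref{eq:middle}.

Taking classical invariants in the two possible orders identifies $Y\gq(G_n\times G_{n-1})$ with the subscheme $\psi=0$ of $Z_{n-1}\times\Lambda^2\C^4$, and also with the subscheme $\varphi=0$ of $Z_n$. So \eqref{eq:middle} says that the natural map
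\[
 \cO\big(Y\gq(G_n\times G_{n-1})\big)\to\cO(Y)^{\g_n[z]\oplus\g_{n-1}[z]}
\]
is an isomorphism, and this map is the reduction of $\iota_n$ modulo $(\varphi_\bullet)$. By the graded Nakayama lemma, $\iota_n$ is surjective. Since $H$ is free over $D$, the kernel $I$ of $\iota_n$ satisfies $I/(\varphi_\bullet)I=0$. Hence $I=0$.

It remains to compare Hilbert series. Give the coordinates on $V_n\ot V_{n-1}$ the weight $t^{1/2}$, and those on the $r$-th copy of $V_n$ in $Y$ the weight $a_r$. This induces the weights of Example~\ref{eg:K} on $W_n$. It induces the weights $t$ and $t^{1/2}a_r$ on $W_{n-1}$, and the weights $a_ra_s$ on $\Lambda^2\C^4$. The functions $\varphi$ and $\psi$ have weights $t^n$ and $at^{n-1}$. Using the freeness in Lemma~\ref{lem:koszul} on both sides, we see that the Hilbert series $h_n$ of $H$ satisfies
\[
 (t^n;q)\,h_n(t;a_1,\dots,a_4)=\frac{(at^{n-1};q)}{\prod_{r<s}(a_ra_s;q)}\,
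 h_{n-1}(t;t^{1/2}a_1,\dots,t^{1/2}a_4).
\]
The solution with $h_0=1$ is \eqref{eq:hn}.
\end{proof}

We can now match each factor of \eqref{eq:hn} with a generator or a relation. We use the notation of Example~\ref{eg:K}.

\begin{theo}[Generators and relations]\label{theo:presentation}
The algebra $\rmH^\bullet(\frL,\g)$ is the quotient of the polynomial ring on
\[
 (c_j)_k,\quad(b_{rs,j})_k\qquad(1\le j\le n,\ 1\le r<s\le4,\ k\ge0)
\]
by the elements $(y_j)_k$, $1\le j\le n$, $k\ge0$. These elements form a regular sequence.
\end{theo}

\begin{proof}
By the first fundamental theorem for $G$ \cite{We}, the algebra $\C[W]^G$ is generated by the $\tr A^j$ and the $\omega(v_r,A^jv_s)$. The traces are polynomials in the $c_j$. We have $\chi(A)=0$ and
\[
 b_{rs,j}=\omega\big(v_r,(A^{j-1}+c_1A^{j-2}+\dots+c_{j-1})v_s\big).
\]
It follows that the $c_j$ and $b_{rs,j}$ generate $\C[W]^G$.

For generic $A$, the value of $\chi(u)(u-A)^{-1}$ at a root of $\chi$ has rank two. So $\Gamma$ has rank at most two at each root, and its Pfaffian is divisible by $\chi$. Hence the $y_j$ vanish on $W$, and there is a surjection
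\begin{equation}\label{eq:surj}
 \C[c_j,b_{rs,j}]/(y_1,\dots,y_n)\to\C[W]^G.
\end{equation}
Set all the variables except the $b_{12,j}$ and $b_{34,j}$ equal to zero. Then the equations $y_1=\dots=y_n=0$ say that $u^n$ divides $\Gamma_{12}\Gamma_{34}$, a condition of codimension $n$. Thus $y_1,\dots,y_n$ is a regular sequence, and the left side of \eqref{eq:surj} has Hilbert series $h_n|_{q=0}$. By Theorem~\ref{theo:main}, so does the right side. Therefore \eqref{eq:surj} is an isomorphism, and passing to arc spaces gives the presentation.

Finally, list the $(y_j)_k$ in order of increasing total degree as $\eta_1,\eta_2,\dots$, with weights $d_1,d_2,\dots$. Let $J_i$ be the annihilator of $\eta_i$ in the quotient of the polynomial ring by $\eta_1,\dots,\eta_{i-1}$. The Hilbert series of the full quotient is then
\[
 h_n+\sum_id_i\Hilb(J_i)\prod_{j>i}(1-d_j).
\]
If some $J_i$ were nonzero, the terms of lowest degree in the sum would have positive coefficients. This would contradict Theorem~\ref{theo:main}.
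\end{proof}

\section{The Iwahori subalgebra}\label{sec:iwahori}

For a $G$-module $U$, let $U^+$ be the sum of the weight spaces whose weights have positive first nonzero coordinate. This is a $B$-submodule. Define
\[
 W_B=(\Lambda^2V)^+\oplus V^+\oplus V^+\oplus V\oplus V,\qquad
 \cW=\{w\in W[z]:w(0)\in W_B\}.
\]
Then $\frL_B=\frb\ltimes\Pi\cW$ is a subalgebra of $\frL$. It is the counterpart of the superalgebra $\frb\ltimes\Pi\frn$ studied in \cite{FT,Sl}. Its cochain complex relative to $\frh$ is $(\Lambda^\bullet\frn^\vee\ot S(\cW^\vee))^\frh$.

\begin{prop}[{\cite[Th.~1.2]{Ka}}]\label{prop:kato}
Let $U=\Lambda^2V\oplus V\oplus V$, and let $\mathcal N\subseteq U$ be the subscheme defined by the homogeneous invariants of positive degree. Then $\mathcal N$ is a normal variety, and the action map $G\times^BU^+\to\mathcal N$ is projective and birational.
\end{prop}

Kato omits the trivial summand of $\Lambda^2V$. Including it only adds the equation $c_1=0$.

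\begin{theo}[Strong Macdonald theorem, nonsymmetric form]\label{theo:iwahori}
We have $\rmH^i(\frb,\frh;S(\cW^\vee))=0$ for $i>0$. Restriction induces an isomorphism
\[
 \cO(W\gq G)\big/\big((c_j)_0,(b_{12,j})_0:1\le j\le n\big)\cong\rmH^\bullet(\frL_B,\frh).
\]
The Hilbert series of this algebra is $h_n\prod_{j=1}^n(1-t^j)(1-a_1a_2t^{j-1})$.
\end{theo}

\begin{proof}
Let $U$ be as in Proposition~\ref{prop:kato}, and put $X=G\times^BU^+$. The weights of $U^+$ add up to $2\rho$, so the canonical bundle of $X$ is trivial. By Proposition~\ref{prop:kato} and Grauert--Riemenschneider vanishing, the structure sheaf of $X$ has no higher cohomology, and its ring of global sections is $\C[\mathcal N]$.

The ideal of $\mathcal N$ is generated by the $2n$ invariants $c_j$ and $b_{12,j}$. Its codimension is
\[
 \dim U-\dim X=(2n^2+3n)-(2n^2+n)=2n.
\]
So $\sigma=((c_j)_0,(b_{12,j})_0)_{1\le j\le n}$ is a regular sequence in $\cO(W)$.

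Let $\mathcal B\subseteq\mathcal G=G(\C[[z]])$ be the Iwahori subgroup. Each of these groups is the semidirect product of a connected reductive group and a pro-unipotent group. For a rational module, their cohomology is therefore the Lie algebra cohomology relative to $\frh$ or $\g$ respectively. We have $\mathcal G/\mathcal B=G/B$. As a $B$-module, $S(\cW^\vee)$ is the tensor product of $\C[U^+]$ and the $G$-module $\C[V^{\oplus2}]\ot S((zW[z])^\vee)$. By the tensor identity and the first paragraph, the higher derived functors of $\Ind_{\mathcal B}^{\mathcal G}$ vanish on $S(\cW^\vee)$, and the restriction map induces an isomorphism of $\mathcal G$-algebras
\[
 \cO(W)/(\sigma)\cong\Ind_{\mathcal B}^{\mathcal G}S(\cW^\vee).
\]
Shapiro's lemma now gives $\rmH^i(\frb,\frh;S(\cW^\vee))\cong\rmH^i(\cO(W)/(\sigma))$. All the assertions follow from Theorem~\ref{theo:main} and Lemma~\ref{lem:koszul}.
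\end{proof}

\section{Applications}\label{sec:applications}

We now take Euler characteristics. The nonzero weights of $\Lambda^2V$ are the short roots, each with multiplicity one, and the zero weight has multiplicity $n$.

\begin{cor}[The symmetric constant term, \cite{Gu}]\label{cor:sym}
We have
\[
 \frac{\CT\Delta}{2^nn!}=\prod_{j=1}^n\frac{(t;q)\,(at^{n+j-2};q)}{(q;q)\,(t^j;q)\prod_{r<s}(a_ra_st^{j-1};q)}.
\]
\end{cor}

\begin{proof}
By Weyl's integration formula, the Euler characteristic of the complex $(\Lambda^\bullet\frK^\vee\ot\cO(W))^\g$ is
\[
 \frac{(q;q)^n}{(t;q)^n}\cdot\frac{\CT\Delta}{2^nn!}.
\]
By Theorem~\ref{theo:main}, it equals $h_n$.
\end{proof}

The nonsymmetric weight function of type $(C_n^\vee,C_n)$, as in \cite{Ma}, is
\begin{multline*}
 \Delta_B=\prod_{i=1}^n\frac{(x_i^2,\,qx_i^{-2};q)}{(a_1x_i,\,qa_1x_i^{-1},\,a_2x_i,\,qa_2x_i^{-1},\,a_3x_i^{\pm1},\,a_4x_i^{\pm1};q)}\\
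 \times\prod_{i<j}\frac{(x_ix_j^{\pm1},\,qx_i^{-1}x_j^{\pm1};q)}{(tx_ix_j^{\pm1},\,qtx_i^{-1}x_j^{\pm1};q)}.
\end{multline*}

\begin{cor}[The nonsymmetric constant term]
We have
\[
 \CT\Delta_B=\frac{(qt;q)^n}{(q;q)^n}\,h_n\prod_{j=1}^n(1-t^j)(1-a_1a_2t^{j-1}).
\]
\end{cor}

\begin{proof}
After inverting the $x_i$, the signed character of $\Lambda^\bullet\frn^\vee\ot S(\cW^\vee)$ is $(q;q)^n(qt;q)^{-n}\Delta_B$. Take the constant term and apply Theorem~\ref{theo:iwahori}.
\end{proof}

\begin{rem}
Theorems~\ref{theo:main} and~\ref{theo:iwahori} are analogues of the superalgebra form of the strong Macdonald theorems, in which the parameters are free. In \cite{FGT,Sl}, the form involving a finite-dimensional truncated algebra is deduced from it by means of a differential that maps the odd part into the even part. There is no nonzero $\g$-module map $W\to\g$, so that construction has no direct counterpart here, and we make no claim about a truncated form.
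\end{rem}

\appendix
\section{Alcoves and the weight lattice}

We prove here the estimate used in Lemma~\ref{lem:fibre}. The terminology is that of Definition~\ref{def:walls}.

\begin{lem}\label{lem:length}
If $\la\ne0$ is a regular dominant weight, then $\ell(\la)\le|\la|-1$.
\end{lem}

\begin{proof}
Put $\xi=\la+\rho$. The numbers of walls separating $\xi$ from $\rho$ that are perpendicular to roots of the form $2\eps_i$ and $\eps_i\pm\eps_j$ are, respectively,
\[
 m_0=\sum_i\Big\lfloor\frac{\xi_i}{n+1}\Big\rfloor,\qquad
 m_\pm=\sum_{i<j}\Big\lfloor\frac{\xi_i\pm\xi_j}{2n+2}\Big\rfloor.
\]
Thus $\ell(\la)=m_0+m_++m_-$ and $m_-\le m_+$. The point $\xi$ is strictly dominant and lies outside the fundamental alcove. So $\xi_1>n+1$, and hence $m_0\ge1$.

Choose a minimal gallery from the alcove of $\rho$ to that of $\xi$. It crosses each separating wall once, in the direction of the corresponding positive root $\alpha$. Each alcove contains exactly one integral point, and the points in adjacent alcoves are exchanged by the reflection in their common wall. So each crossing adds a positive integer multiple of $\alpha$ to the integral point. The coordinates of $\alpha$ add up to $2$ for $\alpha=2\eps_i$ or $\eps_i+\eps_j$, and to $0$ for $\alpha=\eps_i-\eps_j$. Therefore
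\[
 |\la|\ge2m_0+2m_+\ge\ell(\la)+m_0\ge\ell(\la)+1.\qedhere
\]
\end{proof}

\end{document}
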